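# Fundamental limits of pooling and distributed inference for the tail index and extreme quantiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heavy-tailed dataset of size $N$ is stored on $m$ machines. We determine how accurately its tail index and extreme quantiles can be estimated when the data cannot be shared and the second-order parameter is unknown. Averages of local Hill estimators have a bias that does not decrease with $m$. We first remove this bias, for any number of samples with arbitrary unknown scales. We then find the optimal adaptive rate when $m\ge\log^3N$ and each machine sends $b$ bits, with upper and lower bounds that match up to constants. The full-data rate is attainable exactly when $b$ is at least of order $\log N$ if the machines are few, and exactly when $b\ge\log_2\log N-O(1)$ if they are many. At high confidence levels, interaction does not improve the rate. Finally, we find the optimal adaptive rate under differential privacy, which has a polynomial cost when the machines are many.

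## 1 Introduction

Extreme observations are scarce, so much can be gained by combining samples that share a tail index. Often these samples cannot be brought together, because they are too large or because their owners may not disclose them. The usual solution is to compute a Hill (1975) estimate on each machine and to average the results. Chen, Li and Zhou (2022a) studied the simple average. Daouia, Padoan and Stupfler (2021), hereafter DPS, found optimal weights and estimated extreme quantiles by geometric means of Weissman (1978) estimators. Related work treats tail empirical processes (Chen, Li and Zhou, 2021), bias correction (Chen, Li and Zhou, 2022b) and tail index regression (Geng et al., 2026). A central aim is the *oracle property*: to do as well as an estimator that sees all the data.

This literature analyses particular estimators, and it leaves three gaps. First, every machine contributes at least one extreme observation. With $n$ observations per machine and second-order parameter $\rho=-\beta$, this leaves a bias of order $n^{-\beta}$, and the oracle property is lost when $m\gg n^{2\beta}$. Second, the effective sample sizes must be tuned to the unknown $\beta$. Third, communication and privacy motivate the subject but are not part of the model, so nothing says what the best procedure could achieve.

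This paper addresses all three. We first show that the restriction on $m$ is unnecessary, even when each sample has its own unknown scale. The ratio of the two largest observations in a sample is free of the scale and is itself heavy-tailed with the same index. Keeping only the largest of these ratios amounts to using less than one extreme observation per sample.

Our main result concerns machines that send $b$ bits each. For $m\ge\log^3N$, the optimal error of a tail index estimator that adapts to $\beta$, at confidence level $1-\alpha$, is of order

$$
\left(\frac{\lambda\,\log(\alpha^{-1}\log N)}{N}\right)^{\beta/(2\beta+1)},\qquad
\lambda=\begin{cases}1+2^{-b}\log N&\text{if } m\ge n^{2\beta}\log^3N,\\[2pt] 1+b^{-1}\log N&\text{otherwise.}\end{cases}
$$

The upper bound uses one round of communication and allows arbitrary scales. The lower bound holds for identically distributed data and, if $\alpha\le1/\log N$, for every interactive protocol. We obtain the corresponding result for extreme quantiles. We also show that under differential privacy the barrier near $m=n^{2\beta}$ is real: beyond it, no procedure attains the oracle rate.

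For undistributed data, optimal rates go back to Hall and Welsh (1984), and the iterated logarithmic cost of adaptation is due to Carpentier and Kim (2015) and Boucheron and Thomas (2015). Adaptation under communication constraints has been studied in function estimation and testing (Szabó and van Zanten, 2020; Cai and Wei, 2022; Szabó, Vuursteen and van Zanten, 2023). Adaptation under federated privacy has been studied for densities (Cai, Chakraborty and Vuursteen, 2025). McMillan, Smith and Ullman (2022) treat private estimation of a tail rate by a single data holder, up to a logarithmic factor. We know of no earlier communication lower bound for a tail index or an extreme quantile.

Several of our tools are borrowed. Davydov, Paulauskas and Račkauskas (2000) and Qi (2010) use ratios of the largest observations in blocks, but they average over all blocks. Our selection rule is the intersection form (Goldenshluger and Nemirovski, 1997) of the method of Lepski (1990). Decoding periodic messages from coarse to fine is in the spirit of Cai and Wei (2024). The lower bounds combine the arguments of Brown and Low (1996) and Carpentier and Kim (2015) with information inequalities of the type in Barnes, Han and Özgür (2020) and Karwa and Vadhan (2018).

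Section 2 treats pooling, Section 3 communication constraints and Section 4 privacy. The proofs are in the Appendix.

## 2 Pooling heterogeneous samples

### 2.1 The model and the limits of pooled Hill estimators

Machine $j\in\{1,\dots,m\}$ holds $n_j$ observations $X_{i,j}>0$ with distribution $F_j$. All $N=\sum_jn_j$ observations are independent. We write $L=\log N$, and $X_{1:n_j,j}\le\dots\le X_{n_j:n_j,j}$ for the order statistics on machine $j$.

Fix constants $0<\underline\gamma<\overline\gamma$, $0<\underline\beta<\overline\beta$, $K>0$, $\kappa\ge0$ and $A\ge1$. The letters $c$ and $C$ denote positive numbers that depend only on these constants, and the same holds for the constants in $\asymp$ and $O(\cdot)$. Throughout, $\gamma\in[\underline\gamma,\overline\gamma]$ and $\beta\in[\underline\beta,\overline\beta]$. We use the following Hall-type condition on a distribution $F$ with tail quantile function $U(t)=F^{\leftarrow}(1-1/t)$.

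$\mathcal C(\gamma,\beta)$ There is $\mu\in\mathbb R$ such that, for $0<u<1$,

$$
\log U(1/u)=\mu-\gamma\log u+r(u),\qquad |r(u)|\le \overline r(u):=u^\beta\Big\{K+\kappa\log\frac1{1-u}\Big\}.
$$

Here $e^\mu$ is the scale, and the term in $\kappa$ allows the support to reach zero. The Fréchet, Burr and absolute Student distributions satisfy the condition for suitable $K$ and $\kappa$. We assume that

$$n_j\ge n_0:=2+\lceil\kappa(1+\overline\beta)/\underline\gamma\rceil .$$

In particular, two observations per machine suffice when $\kappa=0$.

Let $\mathcal P(\beta)$ be the set of models in which every $F_j$ satisfies $\mathcal C(\gamma,\beta)$ with a common $\gamma$. The scales $\mu_j$ and remainders $r_j$ may vary freely with $j$. Let $\mathcal P_0(\beta)$ be the subset in which $F_1=\dots=F_m$ and $|\mu|\le L$. The local Hill estimators are

$$H_j(k)=\frac1k\sum_{i=1}^k\log\frac{X_{n_j-i+1:n_j,j}}{X_{n_j-k:n_j,j}}.$$

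**Remark 1 (The bias of pooled Hill estimators).** Take $n_j=n$ and $r_j(u)=-Ku^\beta$. Let $W_{k+1}$ be the $(k+1)$th smallest of $n$ uniform variables. Conditioning on it gives

$$\mathbb EH_j(k)-\gamma=\frac{K\beta}{1+\beta}\,\mathbb EW_{k+1}^\beta\ge cn^{-\beta}\qquad\text{for all }k\ge1.$$

Every deterministic convex combination of the $H_j(k_j)$ inherits this bias, which also appears in Theorem 6 of DPS. It exceeds the full-data minimax rate $N^{-\beta/(2\beta+1)}$ when $m\gg n^{2\beta}$.

### 2.2 Pooling large spacings

The next result can be read as a second-order version, uniform in $n$, of the lemma of Breiman (1965).

**Proposition 1.** *Let $G=\log(X_{n:n}/X_{n-1:n})$ be the top spacing of $n\ge n_0$ observations from a distribution satisfying $\mathcal C(\gamma,\beta)$. There is $\tau\in[c,C]$, depending on $F$ and $n$, such that*

$$
\big|e^{g/\gamma}\,\mathbb P(G\ge g)-\tau\big|\le C\big(e^{-g/\gamma}/n\big)^\beta\qquad\text{for all }g>0 .
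$$

Choose a block size $d$ with $n_0\le d\le\min_jn_j$, and cut sample $j$ into $\lfloor n_j/d\rfloor$ blocks of size $d$. Let $G_1,\dots,G_B$ be the top spacings of all the blocks. For a threshold $g>0$, put

$$
\widehat k=\sum_{i=1}^B\mathbf 1\{G_i\ge g\},\qquad \widetilde\gamma=\frac1{\widehat k}\sum_{i=1}^B(G_i-g)_+ .
$$

Each machine needs to send only its contributions to these two sums.

**Theorem 1.** *Fix $\gamma$ and $\beta$, and consider any sequence of models in $\mathcal P(\beta)$, with no restriction on $m$ or on the ratios of the $n_j$. If $k=Be^{-g/\gamma}\to\infty$ and $k/N\to0$, then*

$$\widetilde\gamma-\gamma=O_{\mathbb P}\big(k^{-1/2}+(k/N)^\beta\big).$$

*If moreover $\sqrt k\,(k/N)^\beta\to0$, then $\widehat k^{1/2}(\widetilde\gamma-\gamma)\xrightarrow{d}\mathcal N(0,\gamma^2)$.*

These are the rate, the limit law and the bias condition of the Hill estimator on $N$ identically distributed observations. Taking $d=n_0$ and $k\asymp N^{2\beta/(2\beta+1)}$ gives the minimax rate. This choice depends on unknown parameters, and we now turn to procedures that do not.

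## 3 Distributed inference under communication constraints

From now on $n_j=n$, so that $N=mn$. Sizes of the same order can be made equal by discarding observations.

In a *one-shot $b$-bit protocol*, each machine sends $b$ bits computed from its own data and from random coins. In an *interactive $b$-bit protocol*, the machines write bits on a public board. The board and the shared coins determine who writes next and when to stop, and each machine writes at most $b$ bits in total. In both cases the estimate is a function of the transcript. We take $b\ge2$, and $b=\infty$ means that all the data are sent.

The error probability $\alpha$ and the number of machines satisfy:

$(\mathcal A)$ $\;m\ge L^3$ and $N^{-A}\le\alpha\le1/2$.

### 3.1 Distributed estimation of the tail index

Put $\ell=\log(L/\alpha)$, $\lambda_1=1+L/2^b$ and $\lambda_2=1+L/b$. Define

$$
\psi(\beta)=\Big(\frac{\lambda(\beta)\,\ell}{N}\Big)^{\beta/(2\beta+1)},\qquad
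\lambda(\beta)=\begin{cases}\lambda_1&\text{if }m\ge L^3n^{2\beta}\quad\text{(many machines)},\\ \lambda_2&\text{otherwise}\quad\text{(few machines)}.\end{cases}
$$

Below, $I$ is any fixed subinterval of $[\underline\beta,\overline\beta]$ of positive length. "For large $N$" refers to a threshold that depends only on the fixed constants and on $I$.

**Theorem 2.** *Under $(\mathcal A)$, the following hold for large $N$.*

*(i) There is a one-shot $b$-bit protocol, which does not use $\beta$, $K$ or $\kappa$, such that*

$$
\sup_{\beta\in[\underline\beta,\overline\beta]}\ \sup_{\mathcal P(\beta)}\ \mathbb P\big(|\widehat\gamma-\gamma|>C\psi(\beta)\big)\le\alpha .
$$

*(ii) There is $c_I>0$, depending only on $I$ and the fixed constants, such that every one-shot $b$-bit protocol satisfies*

$$
\sup_{\beta\in I}\ \sup_{\mathcal P_0(\beta)}\ \mathbb P\big(|\widehat\gamma-\gamma|>c_I\psi(\beta)\big)>\alpha .
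$$

*If $\alpha\le1/L$, this also holds for every interactive $b$-bit protocol.*

Thus $\psi$ cannot be improved on any interval of second-order parameters. For $b=\infty$ it is the adaptive oracle rate $(\ell/N)^{\beta/(2\beta+1)}$, which for fixed $\alpha$ is the rate of Carpentier and Kim (2015). The ratio of $\psi$ to the oracle rate is $\lambda^{\beta/(2\beta+1)}$, so the theorem says exactly when the oracle property holds at the level of rates.

**Corollary 1.** *Assume $(\mathcal A)$ and let $N\to\infty$. If the machines are many for all $\beta\in I$, a one-shot protocol can attain the oracle rate throughout $I$ if and only if $b\ge\log_2\log N-O(1)$. If they are few for all $\beta\in I$, it can do so if and only if $\liminf b/\log N>0$. When $\alpha\le1/L$, the same thresholds apply to interactive protocols.*

The optimal adaptive mean squared error follows as well.

**Corollary 2.** *Let $m\ge L^3$ and $\psi_{\rm MSE}(\beta)=(\lambda(\beta)L/N)^{2\beta/(2\beta+1)}$. For large $N$, some one-shot $b$-bit protocol has $\mathbb E(\widehat\gamma-\gamma)^2\le C\psi_{\rm MSE}(\beta)$ on $\mathcal P(\beta)$ for all $\beta$. Every one-shot $b$-bit protocol has $\mathbb E(\widehat\gamma-\gamma)^2\ge c_I\psi_{\rm MSE}(\beta)$ at some model in $\mathcal P_0(\beta)$ with $\beta\in I$.*

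**Remark 2 (The two regimes).** An adaptive procedure must monitor about $\log N$ thresholds. With many machines, an exceedance of a relevant threshold is a rare event on any one machine, so an alphabet of $2^b$ symbols can monitor about $2^b$ thresholds. With few machines, each threshold produces a nearly Gaussian local statistic, and each such statistic needs its own bits.

### 3.2 An optimal protocol

If $b>L$, we use only $\lceil L\rceil$ bits, which changes $\lambda$ by a bounded factor. The central machine carries out two families of tests on candidate values $\gamma'\in[\underline\gamma,\overline\gamma]$. All the groups of machines below are disjoint.

*Spacing tests.* Let $\overline g=\lceil\overline\gamma L\rceil$. Cut $\{1,\dots,\overline g\}$ into $q_1=\lceil\overline g/(2^b-2)\rceil$ windows of at most $2^b-2$ consecutive integers. Give each window a group of $m_1=\lfloor m/(3q_1)\rfloor$ machines.

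Let $G_j$ be the top spacing of the whole of sample $j$. A machine with window $\{g_0+1,\dots,g_1\}$ sends $\lfloor G_j\rfloor$ truncated to $[g_0,g_1+1]$, which takes at most $2^b$ values. For $g$ in the window, let $M_g$ and $M_g^+$ count the machines of the group with $G_j\ge g$ and $G_j\ge g+1$, respectively. Test $g$ accepts $\gamma'$ if

$$
|M_g^+-e^{-1/\gamma'}M_g|\le2\sqrt{\ell M_g}.\tag{1}
$$

*Phase tests.* Distribute the integers $k=1,2,4,\dots$ not exceeding $n/2$ among $q_2=\lceil2L/\lfloor b/2\rfloor\rceil$ groups, with at most $\lfloor b/2\rfloor$ values per group. Each group has $m_2=\lfloor m/(3q_2)\rfloor$ machines.

For each $k$ assigned to its group, machine $j$ sends two random signs with conditional means $\cos(\sqrt kH_j(k))$ and $\sin(\sqrt kH_j(k))$. Let $T_k$ be the group average of the first sign plus $\mathrm i$ times the second. With $t=\sqrt{\ell/m_2}$, test $k$ accepts $\gamma'$ if

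$$
|T_k-\varphi_k(\gamma')|\le4t,\qquad \varphi_k(\gamma')=(1-\mathrm i\gamma'/\sqrt k)^{-k}.\tag{2}
$$

*Selection rule.* List the spacing tests by decreasing $g$, followed by the phase tests by increasing $k$. Take the longest initial segment of the list whose tests accept a common value, and return the smallest such value. We use only one property of this rule: if the true parameter passes an initial segment of tests, then so does the estimate.

### 3.3 Extreme quantile estimation

A common quantile $q(1-p)=U(1/p)$ requires a common scale, so we work in $\mathcal P_0(\beta)$. For an estimator $\widehat q$, define

$$
\mathcal L_p(\widehat q)=\frac1{\log(1/p)}\left|\log\frac{\widehat q(1-p)}{q(1-p)}\right| .
$$

**Theorem 3.** *Under $(\mathcal A)$, the following hold for large $N$.*

*(i) There is a one-shot $b$-bit protocol such that, for every $\beta$ and every model in $\mathcal P_0(\beta)$,*

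$$\mathbb P\Big(\sup_{0<p\le1/N}\mathcal L_p(\widehat q)>C\psi(\beta)\Big)\le\alpha .$$

*(ii) For every $p\le1/N$, Theorem 2(ii) holds with $\mathcal L_p(\widehat q)$ in place of $|\widehat\gamma-\gamma|$.*

**Remark 3 (Short samples).** Theorem 7(i) of DPS shows that geometric pooling of Weissman estimators is inconsistent when the local effective sample sizes are bounded. The estimator of Theorem 3 is consistent whenever $\alpha\to0$ and $\psi(\beta)\log(1/p)\to0$, even if $n$ is bounded and $b=2$.

## 4 Distributed inference under privacy constraints

We now drop the limit on bits. Write $\mathbf X_j$ for sample $j$. Suppose the machines take turns and use independent private coins. Then the conditional density of the transcript $\mathcal T$ given the data, with respect to a fixed measure, has the form $\prod_ja_j(\mathcal T,\mathbf X_j)$. We call the protocol *$\varepsilon$-private* if

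$$a_j(\mathcal T,\mathbf x)\le e^\varepsilon a_j(\mathcal T,\mathbf x')$$

for every $j$, whenever $\mathbf x$ and $\mathbf x'$ differ in one observation. This is differential privacy (Dwork et al., 2006) for everything that a machine releases, and it allows interaction. Put

$$
\psi_\varepsilon(\beta)=\max\left\{\Big(\frac\ell N\Big)^{\beta/(2\beta+1)},\ \Big(\frac\ell{mn^2\varepsilon^2}\Big)^{\beta/(2\beta+2)}\right\}.
$$

**Theorem 4.** *Assume $(\mathcal A)$, $0<\varepsilon\le1$ and $mn^2\varepsilon^2\ge N^{1/A}$. For large $N$, the bounds of Theorems 2(i) and 3(i) are attained, with $\psi_\varepsilon$ in place of $\psi$, by one-shot $\varepsilon$-private protocols that use $n_0$ but not $\beta$. The bounds of Theorems 2(ii) and 3(ii) hold, with $\psi_\varepsilon$ in place of $\psi$, for every $\varepsilon$-private protocol and every $\alpha$ allowed by $(\mathcal A)$.*

**Remark 4 (When privacy is free).** The rate $\psi_\varepsilon$ equals the oracle rate if and only if $m\le\ell\,n^{2\beta}\varepsilon^{4\beta+2}$. For fixed $\varepsilon$, this is the restriction of Remark 1, up to the factor $\ell$. Without privacy that restriction is a defect of averaging. With privacy it applies to every method.

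**Remark 5 (Scope).** The rates are sharp up to constants, and we do not identify the best constants. Theorems 2–4 do not cover $m<L^3$, dependence between samples, or the two constraints imposed together. We do not claim the interactive lower bound of Theorem 2 for $\alpha>1/L$.

## Appendix: Proofs

### A.1 Proofs for Section 2

Write $Q(u)=\log U(1/u)$ and $S(y)=\mathbb P(\log X\ge y)$. The logarithms of a sample, in decreasing order, can be represented as $Q(W_1),\dots,Q(W_n)$, where $W_1<\dots<W_n$ are uniform order statistics. By Rényi's representation,

$$-\log W_k=\sum_{i=k}^nE_i/i,$$

with independent standard exponential variables $E_i$.

**Lemma 1.** *Assume $\mathcal C(\gamma,\beta)$.*

*(a) For every $y\in\mathbb R$, with $v=e^{-(y-\mu)/\gamma}$, we have $|S(y)-v|\le Cv^{1+\beta}$.*

*(b) If $1\le k\le n/2$ and $i\le k+1$, then $\mathbb E|r(W_i)|\le C(k/n)^\beta$.*

*Proof.* (a) Let $\eta=C_1v^\beta$ with $C_1>2^{\overline\beta}(K+\kappa)/\underline\gamma$. Choose a constant $v_0\le1/4$ such that $\eta\le\log2$ for $v\le v_0$. For such $v$ we have $|r(ve^{\pm\eta})|\le(K+\kappa)(2v)^\beta<\gamma\eta$. Hence $Q(ve^{-\eta})>y>Q(ve^\eta)$, and so $ve^{-\eta}\le S(y)\le ve^\eta$. For $v>v_0$, use $|S(y)-v|\le1+v$.

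(b) Since $\overline r$ is increasing, $|r(W_i)|\le\overline r(W_{k+1})$. The moments of the beta distribution give $\mathbb EW_{k+1}^{2\beta}\le C(k/n)^{2\beta}$. The variable $-\log(1-W_{k+1})$ is distributed as $\sum_{i=0}^kE_{i+1}/(n-i)$, so its $L^2$ norm is at most $2\sqrt2$. The Cauchy–Schwarz inequality concludes. ∎

**Proof of Proposition 1.** Given $W_2=w$, the variable $W_1$ is uniform on $(0,w)$. The set $\{u:Q(u)\ge Q(w)+g\}$ is contained in $(0,w)$. Therefore

$$\mathbb P(G\ge g)=\mathbb E\big[S(Q(W_2)+g)/W_2\big].$$

Apply Lemma 1(a) with $v=W_2e^{-r(W_2)/\gamma}e^{-g/\gamma}$. With $\tau=\mathbb Ee^{-r(W_2)/\gamma}$, we obtain

$$
|e^{g/\gamma}\mathbb P(G\ge g)-\tau|\le Ce^{-\beta g/\gamma}\,\mathbb E\big[W_2^\beta e^{-(1+\beta)r(W_2)/\gamma}\big].
$$

Let $a=\kappa(1+\overline\beta)/\underline\gamma\le n-2$. Then $e^{(1+\beta)|r(w)|/\gamma}\le C(1-w)^{-a}$. Moreover, for $0\le s\le\overline\beta$,

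$$
\mathbb E[W_2^s(1-W_2)^{-a}]=n(n-1)\frac{\Gamma(2+s)\Gamma(n-1-a)}{\Gamma(n+1+s-a)}\le Cn^{-s}.
$$

Taking $s=\beta$ bounds the remainder. Taking $s=0$ gives $\tau\le C$ and, by Jensen's inequality, $\tau\ge1/\mathbb Ee^{r(W_2)/\gamma}\ge c$. ∎

**Proof of Theorem 1.** Put $x=e^{-g/\gamma}$ and $D_i=(G_i-g-\gamma)\mathbf 1\{G_i\ge g\}$, so that $\widetilde\gamma-\gamma=\sum_iD_i/\widehat k$. Since $Bd\ge N/2$, we have $\eta:=(x/d)^\beta\le C(k/N)^\beta\to0$. Integrating the bound of Proposition 1 gives

$$
\mathbb P(G_i\ge g)=x\{\tau_i+O(\eta)\},\quad \mathbb ED_i=O(x\eta),\quad \mathbb ED_i^2=x\{\gamma^2\tau_i+O(\eta)\},\quad \mathbb ED_i^4=O(x).
$$

Thus $\mathbb E\widehat k\asymp k$ and $\widehat k/\mathbb E\widehat k\to1$ in probability. The sum $\sum_iD_i$ has mean $O(k\eta)$ and variance $(1+o(1))\gamma^2\mathbb E\widehat k$. The claims follow from Chebyshev's inequality and Lyapunov's theorem. ∎

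### A.2 Upper bounds under communication constraints

For $\iota\in\{1,2\}$, put $\psi_\iota=(\lambda_\iota\ell/N)^{\beta/(2\beta+1)}$ and $x_\iota=n\psi_\iota^{1/\beta}$. Then $\psi_1\le\psi_2$ and $x_1\le x_2=o(n)$. By construction $m_\iota\asymp m/\lambda_\iota$. By $(\mathcal A)$ we have $\ell\le CL$ and $m_\iota\ge cL^2$, so $t\to0$. Also

$$
m_\iota x_\iota\psi_\iota^2\asymp\ell,\qquad\text{and hence}\qquad (x/n)^\beta\sqrt{m_\iota x}\le C\sqrt{c_1\ell}\quad\text{for }x\le c_1x_\iota .\tag{3}
$$

Here $c_1\in(0,1)$ is a small constant, chosen below and used only in the analysis. We distinguish two cases.

* **Case 1:** $c_1x_1<1$. We prove an error bound $C\psi_1$.
* **Case 2:** $c_1x_1\ge1$. We prove an error bound $C\psi_2$.

This suffices. Indeed, with many machines $x_1^{2\beta+1}=n^{2\beta}\lambda_1\ell/m\le C/L$, so Case 1 applies.

Each proof uses $O(L)$ concentration bounds, and each bound fails with probability at most $4e^{-2\ell}=4\alpha^2/L^2$. For large $N$ they hold together with probability at least $1-\alpha$, and we work on that event. In particular, by Bernstein's inequality, each count $M$ of independent events with mean $\overline M$ satisfies

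$$
|M-\overline M|\le2\big(\sqrt{\ell\overline M}+\ell\big).\tag{4}
$$

We also use the following elementary fact. If $z,z'\in\mathbb C$ have arguments that differ by $\phi\in[-\pi,\pi]$, then

$$
|z-z'|\ge(2/\pi)\sqrt{|z||z'|}\,|\phi|.\tag{5}
$$

**Lemma 2.** *Suppose that $|\varphi_k(\gamma')-\varphi_k(\gamma)|\le8t$ for $k=1,2,4,\dots,k^*$. If $t$ is small enough, then $|\gamma'-\gamma|\le Ct/\sqrt{k^*}$.*

*Proof.* The modulus of $\varphi_k$ is at least $e^{-\overline\gamma^2/2}$. Its argument $k\arctan(\gamma/\sqrt k)$ has derivative between $\sqrt k/(1+\overline\gamma^2)$ and $\sqrt k$. Suppose that the two arguments at level $k$ differ by at most $\pi$. Then (5) gives

$$\sqrt k\,|\gamma'-\gamma|\le C_1t,\qquad C_1=4\pi(1+\overline\gamma^2)e^{\overline\gamma^2/2}.$$

The supposition holds for $k=1$. If it holds at level $k$, the arguments at level $2k$ differ by at most $\sqrt2C_1t\le\pi$. The lemma follows by induction. ∎

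**Proof of Theorem 2(i).** Write $\theta=e^{-1/\gamma}$ and $x(g)=e^{-g/\gamma}$.

*The truth passes spacing test $g$ if $x(g)\le c_1x_1$.* Condition on the set of machines in the group with $G_j\ge g$. Then $M_g^+$ is a sum of $M_g$ independent Bernoulli variables. Since $(x(g)/n)^\beta\le\psi_1\to0$, Proposition 1 shows that each has mean $\theta+O((x(g)/n)^\beta)$; the machine-specific constants $\tau_j$ cancel. Hoeffding's inequality gives

$$
|M_g^+-\theta M_g|\le\sqrt{\ell M_g}+CM_g\,(x(g)/n)^\beta .
$$

By (4), $M_g\le C(m_1x(g)+\ell)$. By (3), the last term is therefore at most $C(\sqrt{c_1}+\psi_1)\sqrt{\ell M_g}$. This proves (1) for $\gamma'=\gamma$ when $c_1$ is small and $N$ is large.

*The truth passes phase test $k$ if $k\le c_1x_2$.* Rényi's representation and Lemma 1(b) give

$$H_j(k)=\frac\gamma k\sum_{i=1}^kE_i+R_j,\qquad \mathbb E|R_j|\le C(k/n)^\beta .$$

The characteristic function of the first term at $\sqrt k$ is $\varphi_k(\gamma)$. Hence, by (3) and for small $c_1$,

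$$|\mathbb ET_k-\varphi_k(\gamma)|\le C\sqrt k\,(k/n)^\beta\le t .$$

Hoeffding's inequality for the real and imaginary parts gives $|T_k-\mathbb ET_k|\le3t$. This proves (2).

*Case 1.* Let $g^*$ be the smallest positive integer with $x(g^*)\le c_1x_1$. Then $x(g^*)\asymp x_1$. Also $g^*\le\overline g$, because $x(\overline g)\le1/N=o(x_1)$. The truth passes all tests with $g\ge g^*$, so $\widehat\gamma$ passes test $g^*$. Proposition 1, (3) and (4) give $M_{g^*}\asymp m_1x_1\asymp\ell\psi_1^{-2}$. Therefore

$$|e^{-1/\widehat\gamma}-\theta|\le4\sqrt{\ell/M_{g^*}}\le C\psi_1,$$

and $|\widehat\gamma-\gamma|\le C\psi_1$.

*Case 2.* Let $k^*$ be the largest power of two not exceeding $c_1x_2$. Then $1\le k^*\le n/2$ and $k^*\asymp x_2$. The truth passes all spacing tests and all phase tests up to $k^*$, and so does $\widehat\gamma$. Lemma 2 and (3) give $|\widehat\gamma-\gamma|\le Ct/\sqrt{k^*}\le C\psi_2$. ∎

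**Proof of Theorem 3(i).** We estimate $\vartheta=(\gamma,\mu)\in[\underline\gamma,\overline\gamma]\times[-L,L]$ and set $\widehat q(1-p)=e^{\widehat\mu}p^{-\widehat\gamma}$. Put

$$\Delta(s)=(\widehat\mu-\mu)+(\widehat\gamma-\gamma)s .$$

It suffices to find $s_0\in[0,CL]$ such that

$$
|\widehat\gamma-\gamma|+|\Delta(s_0)|\le C\psi .\tag{6}
$$

Indeed, the error in the log-quantile is $\Delta(\log(1/p))-r(p)$. For $p\le1/N$ we have $\log(1/p)\ge L$ and $|r(p)|\le CN^{-\beta}\le C\psi$.

*The protocol.* There are three families of tests, each using at most a third of the machines.

1. *Maximum tests.* Cut the integers $y\in[-L,(\overline\gamma+1)L+1]$ into windows as in Section 3.2, again with groups of size $m_1\asymp m/\lambda_1$. Each machine sends the truncated value of $\lfloor\log X_{n:n,j}\rfloor$. Let $M_y$ count the machines of the group with $\log X_{n:n,j}\ge y$. Test $y$ accepts $\vartheta'$ if
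$$
|M_y-m_1\Pi_y(\vartheta')|\le11\big(\sqrt{\ell M_y}+\ell\big),\qquad \Pi_y(\vartheta)=1-\big(1-e^{-(y-\mu)_+/\gamma}\big)^n .
$$
2. *Phase tests* (2), unchanged.
3. *Location tests.* These are built like the phase tests, with $\log X_{n-k+1:n,j}$ in place of $H_j(k)$, and with $\varphi_k(\gamma')$ replaced by
$$\chi_k(\vartheta')=e^{\mathrm i\sqrt k\mu'}\prod_{i=k}^n\big(1-\mathrm i\gamma'\sqrt k/i\big)^{-1}.$$

List the maximum tests by decreasing $y$, followed by the other two families together by increasing $k$. Apply the selection rule, using lexicographic order on $\vartheta'$.

*Tests passed by the truth.* By Rényi's representation and Lemma 1(b), the earlier argument shows that $\vartheta$ passes the phase and location tests with $k\le c_1x_2$.

For the maximum tests, let $v=e^{-(y-\mu)/\gamma}$, $\overline x_y=\min(1,nv)$ and $P_y=1-(1-S(y))^n$. We claim that

$$
P_y\asymp\overline x_y,\qquad |P_y-\Pi_y(\vartheta)|\le C\,\overline x_y(\overline x_y/n)^\beta .\tag{7}
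$$

If $v\le v_0$, the proof of Lemma 1(a) gives $S(y)\in[v/2,2v]$. The mean value theorem then bounds the difference by $Cnv^{1+\beta}e^{-nv/4}$, and (7) follows. If $v>v_0$, then $\overline x_y\ge v_0$ and both probabilities lie in $[1-e^{-nv_0/2},1]$, so (7) holds again.

Suppose that $\overline x_y\le c_1x_1$, and put $\overline M_y=m_1P_y$. By (3) and (7), $|\overline M_y-m_1\Pi_y(\vartheta)|\le(\ell\overline M_y)^{1/2}$ for small $c_1$. Inequality (4) implies $\overline M_y^{1/2}\le M_y^{1/2}+3\ell^{1/2}$. Together with (4), these bounds show that $\vartheta$ passes test $y$.

*Consequences of the maximum tests.* Let $x^*=\frac14\min(1,c_1x_1)$. Let $y^*$ be the smallest integer with $ne^{-(y^*-\mu)/\gamma}\le x^*$. Since $n/x^*=o(N)$, both $y^*$ and $y^*+1$ belong to the tested range, and $\widehat\vartheta$ passes both tests. At these two values, $\overline M_y\asymp m_1x^*\gg\ell$. Therefore

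$$\Pi_y(\widehat\vartheta)/\Pi_y(\vartheta)=1+O(\eta),\qquad \eta=\sqrt{\ell/(m_1x^*)}\to0 .$$

We have $\Pi_y(\vartheta)\le1/4$. On $(0,1/2]$, the derivative of $\log\{1-(1-\Pi)^{1/n}\}$ with respect to $\log\Pi$ is at most 2. It follows that

$$
\frac{y-\widehat\mu}{\widehat\gamma}-\frac{y-\mu}{\gamma}=O(\eta),\qquad y\in\{y^*,y^*+1\}.\tag{8}
$$

Subtracting these two relations gives $\widehat\gamma-\gamma=O(\eta)$. The first relation gives $\Delta(s^*)=O(\eta)$, where $s^*=(y^*-\mu)/\gamma\in[0,CL]$. In Case 1 we have $\eta\asymp\psi_1$, and (6) is proved.

*Case 2.* Now $\eta\le Ct$ and $s^*=\log n+O(1)$. Put $\sigma_k=\sum_{i=k}^n1/i$. Then $|\Delta(\sigma_1)|\le Ct$. The estimate passes the phase and location tests up to $k^*$, so Lemma 2 gives $|\widehat\gamma-\gamma|\le Ct/\sqrt{k^*}$. Write

$$
\chi_k(\vartheta)=e^{\mathrm i\sqrt k(\mu+\gamma\sigma_k)}\,\mathbb Ee^{\mathrm i\gamma\zeta_k},\qquad \zeta_k=\sqrt k\sum_{i=k}^n\frac{E_i-1}i .
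$$

Since $\sum_{i\ge k}k/i^2\le2$, the last factor has modulus at least $e^{-\overline\gamma^2}$ and is $\sqrt2$-Lipschitz in $\gamma$. The location tests thus imply

$$|e^{\mathrm i\sqrt k\Delta(\sigma_k)}-1|\le Ct\qquad\text{for }k=1,2,4,\dots,k^*.$$

Also $|\Delta(\sigma_k)-\Delta(\sigma_{k/2})|\le|\widehat\gamma-\gamma|\le Ct/\sqrt k$. So a bound of order $t$ on $\sqrt{k/2}\,|\Delta(\sigma_{k/2})|$ ensures that $\sqrt k\,|\Delta(\sigma_k)|\le\pi$. Then (5) gives $\sqrt k\,|\Delta(\sigma_k)|\le Ct$, with a constant that does not grow with $k$. By induction, $|\Delta(\sigma_{k^*})|\le Ct/\sqrt{k^*}\le C\psi_2$, which proves (6). ∎

### A.3 Upper bounds under privacy constraints

Put $\nu=\sqrt{m\ell}/\varepsilon\ge\ell$ and $u_*=\psi_\varepsilon^{1/\beta}$. Then $1/N\ll u_*\ll1$. The definition of $\psi_\varepsilon$ gives

$$
\frac{\sqrt{\ell Nu_*}+\nu}{Nu_*}\le2\psi_\varepsilon,\qquad
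Nx^{1+\beta}\le\sqrt{c_1}\,\big(\sqrt{\ell Nx}+\nu\big)\quad\text{for }x\le c_1u_* .\tag{9}
$$

In both protocols, each machine releases a histogram with $O(L)$ cells. It adds to each cell independent Laplace noise of scale $2/\varepsilon$. Changing one observation changes the histogram by at most 2 in $\ell_1$ norm, so the release is $\varepsilon$-private.

Let $\widetilde M_g$ be the sum over machines of cell $g$, and let $\overline M_g$ be its mean. Since $m\ge\ell$, Bernstein's inequality for counts and for Laplace variables shows that, with probability at least $1-\alpha$,

$$|\widetilde M_g-\overline M_g|\le C_0\big\{(\ell\overline M_g)^{1/2}+\nu\big\}\qquad\text{for all }g,$$

where $C_0$ is an absolute constant. On this event, $(\ell|\widetilde M_g|)^{1/2}+\nu$ and $(\ell\overline M_g)^{1/2}+\nu$ are comparable up to absolute constants. We can therefore choose an absolute constant $C_2$ such that the observable tolerance $\Omega_g=C_2\{(\ell|\widetilde M_g|)^{1/2}+\nu\}$ satisfies

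$$
(2C_0+1)\big\{(\ell\overline M_g)^{1/2}+\nu\big\}\le\Omega_g\le C\big\{(\ell\overline M_g)^{1/2}+\nu\big\}.\tag{10}
$$

*Tail index.* Each machine cuts its sample into blocks of size $n_0$. It forms the histogram of the integer parts of their top spacings, over the cells $1,\dots,\overline g+1$. Test $g\le\overline g$ accepts $\gamma'$ if

$$|\widetilde M_{g+1}-e^{-1/\gamma'}\widetilde M_g|\le\Omega_g .$$

List the tests by decreasing $g$ and apply the selection rule. For $x(g)\le c_1u_*$, Proposition 1 gives

$$\overline M_{g+1}\le\overline M_g\asymp Nx(g),\qquad \overline M_{g+1}-\theta\overline M_g=O(Nx(g)^{1+\beta}).$$

By (9) and (10), the truth passes these tests when $c_1$ is small. At the smallest such $g$ we have $x(g)\asymp u_*$, so $\Omega_g\le C\psi_\varepsilon\overline M_g$ and $\widetilde M_g\asymp\overline M_g$. Hence $|e^{-1/\widehat\gamma}-\theta|\le C\psi_\varepsilon$.

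*Extreme quantiles.* Each machine forms the histogram of $\lfloor\log X_{i,j}\rfloor$ over the integers $y\in[-L,(\overline\gamma+1)L+1]$. Test $y$ accepts $\vartheta'$ if

$$\big|\widetilde M_y-N(1-e^{-1/\gamma'})e^{-(y-\mu')/\gamma'}\big|\le\Omega_y .$$

List the tests by decreasing $y$. By Lemma 1(a), (9) and (10), the truth passes whenever $e^{-(y-\mu)/\gamma}\le c_1u_*$. Let $y^*$ be the smallest such integer. At $y^*$ and $y^*+1$, the means fitted under $\widehat\vartheta$ and $\vartheta$ have ratio $1+O(\psi_\varepsilon)$. Dividing the two ratios gives $\widehat\gamma-\gamma=O(\psi_\varepsilon)$. Then (8) holds with $\eta=\psi_\varepsilon$, and (6) follows with $\psi_\varepsilon$ in place of $\psi$. ∎

### A.4 Lower bounds

In this subsection, constants may also depend on $I$. They do not depend on the small number $c_0\in(0,1]$ introduced below.

**Step 1: the hypotheses.** The condition $m\ge L^3n^{2\beta}$ is monotone in $\beta$. After taking logarithms, the comparison of the two terms of $\psi_\varepsilon$ is linear in $\beta$. So on one of the two halves $I'$ of $I$, the rate to be proved has the form $w^{\beta/(2\beta+\iota)}$, where $w$ does not depend on $\beta$. There are two possibilities:

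* $\iota=1$ and $w=\lambda\ell/N$, where $\lambda\in\{\lambda_1,\lambda_2\}$ for Theorems 2 and 3, and $\lambda=1$ for Theorem 4;
* $\iota=2$ and $w=\ell/(mn^2\varepsilon^2)$, for Theorem 4.

Denote this rate by $\psi(\beta)$. In all cases $cL\le\log(1/w)\le\iota L$.

Choose $J\asymp L$ values $\beta_1>\dots>\beta_J$ in the middle third of $I'$ such that the numbers $s_l=\log(1/w)/(2\beta_l+\iota)$ satisfy $s_{l+1}=s_l+3$. Then $s_l\le(1-c)L$. Put $u_l=e^{-s_l}$ and $\delta_l=c_0\psi(\beta_l)$, so that

$$
\delta_l=c_0u_l^{\beta_l},\qquad \delta_l^2u_l^\iota=c_0^2w,\qquad \delta_{l+1}\ge e^{3/2}\delta_l .
$$

Let $\gamma_0=(\underline\gamma+\overline\gamma)/2$ and $Z=\gamma_0^{-1}\log X$. All observations are identically distributed under each hypothesis. Under $P_0$, the variable $Z$ is standard exponential, so $P_0\in\mathcal P_0(\beta)$ for all $\beta$. Under $P_l$, its hazard rate is 1 on $[0,s_l]$ and $1+\delta_l$ beyond $s_l$.

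The tail index under $P_l$ is $\gamma_l=\gamma_0/(1+\delta_l)$, and $\mu_l=(\gamma_0-\gamma_l)s_l\to0$. The remainder satisfies

$$
|r(u)|=(\gamma_0-\gamma_l)\log_+(u/u_l)\le\gamma_0\delta_l(u/u_l)^{\beta_l}/\beta_l=\gamma_0c_0u^{\beta_l}/\beta_l .
$$

Thus $P_l\in\mathcal P_0(\beta_l)$ for small $c_0$. The likelihood ratio of one observation is $1+h_l(Z)$, where

$$
h_l(z)=\big\{(1+\delta_l)e^{-\delta_l(z-s_l)}-1\big\}\mathbf 1\{z>s_l\}.
$$

With $\overline h_l(z)=(1+z-s_l)\mathbf 1\{z>s_l\}$, we have $|h_l|\le\delta_l\overline h_l$. Also $\mathbb E_0h_l=0$ and $\mathbb E_0h_l^2=u_l\delta_l^2/(1+2\delta_l)$.

**Step 2: an accurate estimator needs information.** The target is either $\gamma$ or $\log q(1-p)/\log(1/p)$. Its value under $P_l$ is smaller than its value under $P_0$ by

$$D_l=\gamma_0-\gamma_l\qquad\text{or}\qquad D_l=(\gamma_0-\gamma_l)\Big(1-\frac{s_l}{\log(1/p)}\Big),$$

respectively. In both cases $D_l\asymp c_0\psi(\beta_l)$, and $D_{l+1}\ge4D_l$ for large $N$.

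For $l\ge1$, let $\mathcal E_l$ be the event that the estimate is within $D_l/4$ of the target under $P_l$. Let $\mathcal E_0$ be the event that it is within $D_1/4$ of the target under $P_0$. These events are disjoint. Suppose that the asserted lower bound fails, with $c_I$ a small enough multiple of $c_0$. Then $P_l(\mathcal E_l)\ge1-\alpha\ge1/2$ for all $l\ge0$.

Below, Kullback–Leibler divergences are between laws of the transcript, including any coins used by the estimator. For any event $\mathcal E$,

$$\mathrm{KL}(P\|P')\ge P(\mathcal E)\log\{1/P'(\mathcal E)\}-\log2 .$$

Since $\sum_{l\ge1}P_0(\mathcal E_l)\le\alpha$, at least half of the indices satisfy $P_0(\mathcal E_l)\le2\alpha/J$. For large $N$, therefore,

$$
\frac1J\sum_{l=1}^J\mathrm{KL}(P_l\|P_0)\ge\frac\ell5 .\tag{11}
$$

Similarly $P_l(\mathcal E_0)\le\alpha$. If $\alpha\le1/L$, then $\log(1/\alpha)\ge\ell/2$, and so

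$$
\frac1J\sum_{l=1}^J\mathrm{KL}(P_0\|P_l)\ge\frac\ell5 .\tag{12}
$$

In each setting we shall bound one of these averages by $Cc_0^2\ell$. This is a contradiction for small $c_0$.

**Step 3: the information in $b$ bits.** Take $\iota=1$. The quantity $V=nu_l\delta_l^2=c_0^2\lambda\ell/m$ does not depend on $l$. By $(\mathcal A)$, we have $V\le1$ for large $N$, and $\lambda V\le C$.

Fix one machine, with observations $Z_1,\dots,Z_n$. Put $\xi_l=V^{-1/2}\sum_ih_l(Z_i)$ and $\xi=(\xi_1,\dots,\xi_J)$. Its likelihood ratio is

$$
\Lambda_l=\prod_{i=1}^n\{1+h_l(Z_i)\}=1+\sqrt V\xi_l+R_l,\qquad \mathbb E_0R_l^2\le e^V-1-V\le V^2 .\tag{13}
$$

The bound on $R_l$ holds because the terms in the expansion of the product are orthogonal.

**Lemma 3.** *If $\mathcal M$ is a function of $Z_1,\dots,Z_n$ with at most $2^b$ values, then*

$$\mathbb E_0\big\|\mathbb E_0[\xi\mid\mathcal M]\big\|^2\le CL/\lambda .$$

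*Proof.* For $\omega\in\mathbb R^J$, write $\langle\omega,\xi\rangle=n^{-1/2}\sum_if_\omega(Z_i)$. Then $\mathbb E_0f_\omega=0$ and $|f_\omega|\le\sum_l|\omega_l|\overline h_l/\sqrt{u_l}$. For $l\le l'$, integration over $\{Z>s_{l'}\}$ and the bound $s_{l'}\le L$ give

$$
\frac{\mathbb E_0\big[\overline h_l\overline h_{l'}e^{(1+Z)/L}\big]}{\sqrt{u_lu_{l'}}}\le C(1+l'-l)\,e^{-3(l'-l)/2}.
$$

These bounds have bounded row sums, so

$$
\mathbb E_0\big[f_\omega^2e^{(1+Z)/L}\big]\le C\|\omega\|^2 .\tag{14}
$$

Let $p_a=P_0(\mathcal M=a)$ and $\xi^{(a)}=\mathbb E_0[\xi\mid\mathcal M=a]$. By (14) and the Cauchy–Schwarz inequality,

$$p_a\|\xi^{(a)}\|=\sup_{\|\omega\|=1}\mathbb E_0\big[\langle\omega,\xi\rangle\mathbf 1\{\mathcal M=a\}\big]\le C\sqrt{p_a}.$$

Hence $\sum_ap_a\|\xi^{(a)}\|^2\le C2^b$. The sum is also at most $\mathbb E_0\|\xi\|^2\le J$. This proves the lemma when the machines are many, and also when $b\ge L$.

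Suppose now that the machines are few on $I'$ and that $b<L$. Let $\beta'$ be the left endpoint of $I'$. Then $n>(N/L^3)^{1/(2\beta'+1)}$, while $u_l\ge N^{-1/(2\beta_l+1)}$. Since $\beta_l-\beta'\ge|I'|/3$, we obtain $nu_l\ge N^c$ for all $l$. For $\|\omega\|\le\sqrt L$ and large $N$, it follows that $|f_\omega(z)|/\sqrt n\le(1+z)/L$. The inequality $e^x\le1+x+x^2e^{|x|}/2$ and (14) then give

$$\mathbb E_0e^{\langle\omega,\xi\rangle}\le e^{C\|\omega\|^2}.$$

By Jensen's inequality, $p_ae^{\langle\omega,\xi^{(a)}\rangle}\le e^{C\|\omega\|^2}$. Take $\omega$ of length $\sqrt b$ in the direction of $\xi^{(a)}$. This yields

$$
\|\xi^{(a)}\|\le C\sqrt b+b^{-1/2}\log(1/p_a).
$$

Since $\mathcal M$ has at most $2^b$ values, $P_0(\log(1/p_{\mathcal M})>b\log2+y)\le e^{-y}$ for $y\ge0$. Thus $\sum_ap_a\log^2(1/p_a)\le Cb^2$, and $\sum_ap_a\|\xi^{(a)}\|^2\le Cb\le CL/\lambda$. ∎

**Step 4: proof of Theorems 2(ii) and 3(ii).** Include all the coins in the transcript $\mathcal T$. Given the coins, the set of data that produce a given transcript is a product of $m$ sets, one for each machine. Therefore the likelihood ratio of $\mathcal T$ is

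$$\prod_{j=1}^m\varrho_{j,l},\qquad \varrho_{j,l}=\mathbb E_0[\Lambda_l^{(j)}\mid\mathcal T],$$

where $\Lambda_l^{(j)}$ is the ratio (13) for machine $j$.

Given the coins and the data of the other machines, $\mathcal T$ is determined by the bits of machine $j$. These bit strings form a prefix-free set of words of length at most $b$, so $\mathcal T$ takes at most $2^b$ values. Conditioning on more variables can only increase the second moment of a conditional expectation. Lemma 3 and (13) therefore give

$$
\frac1J\sum_{l=1}^J\sum_{j=1}^m\mathbb E_0(\varrho_{j,l}-1)^2\le Cm\Big(\frac V\lambda+V^2\Big)\le Cc_0^2\ell .\tag{15}
$$

For a one-shot protocol, the messages are independent given the coins. Hence

$$\mathrm{KL}(P_l\|P_0)=\sum_j\mathbb E_0[\varrho_{j,l}\log\varrho_{j,l}]\le\sum_j\mathbb E_0(\varrho_{j,l}-1)^2,$$

and (15) contradicts (11).

For an interactive protocol, $\mathbb E_0\varrho_{j,l}=1$ gives

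$$\mathrm{KL}(P_0\|P_l)=\sum_j\mathbb E_0[\varrho_{j,l}-1-\log\varrho_{j,l}].$$

For $x>0$ we have $x-1-\log x\le3(x-1)^2+\Phi(x)$, where $\Phi(x)=(-\log 2x)_+$. The function $\Phi$ is convex and satisfies $\Phi(x)\le C(\log x)^4$. By Jensen's inequality,

$$\mathbb E_0\Phi(\varrho_{j,l})\le C\,\mathbb E_0(\log\Lambda_l)^4 .$$

Now $\log\Lambda_l$ is a sum of $n$ independent terms. Each is bounded in absolute value by $\delta_l\overline h_l(Z_i)$ and has mean of absolute value at most $u_l\delta_l^2/2$. Expanding the fourth moment gives

$$\mathbb E_0(\log\Lambda_l)^4\le C(V^2+V\delta_l^2)\le CV/\lambda,$$

because $\lambda V\le C$ and $\lambda\delta_l^2\to0$. Together with (15), this bounds the average of $\mathrm{KL}(P_0\|P_l)$ by $Cc_0^2\ell$, which contradicts (12). ∎

**Proof of Corollary 2.** For the upper bound, apply Theorem 2(i) with $\alpha=1/N$, and use the boundedness of $\widehat\gamma$ and the inequality $\psi_{\rm MSE}\ge1/N$.

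For the lower bound, use the hypotheses above with $\alpha=1/N$, so that $\ell\asymp L$. Suppose that the mean squared error is at most a small multiple of $c_0^2\psi(\beta)^2$ for all $\beta\in I$. Chebyshev's inequality gives $P_l(\mathcal E_l)\ge1/2$. Apply it again under $P_0$, with the right endpoint $\beta''$ of $I'$. This gives

$$P_0(\mathcal E_l)\le C\psi(\beta'')^2/\psi(\beta_l)^2\le N^{-c}.$$

So $\mathrm{KL}(P_l\|P_0)\ge cL$ for all $l$, which contradicts the one-shot bound of Step 4 when $c_0$ is small. ∎

**Step 5: the lower bounds in Theorem 4.** If $\iota=1$, the divergence of the transcript is at most that of the full data. Thus $\mathrm{KL}(P_l\|P_0)\le N\mathbb E_0h_l^2\le c_0^2\ell$, which contradicts (11).

Let $\iota=2$. The likelihood ratio of the transcript is $\prod_j\varrho_{j,l}$, where now

$$\varrho_{j,l}=\frac{\mathbb E_l\,a_j(\mathcal T,\mathbf X_j)}{\mathbb E_0\,a_j(\mathcal T,\mathbf X_j)}$$

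and the expectations are over $\mathbf X_j$ with $\mathcal T$ fixed. The laws of one observation under $P_l$ and $P_0$ are at total variation distance at most $u_l\delta_l$. As a function of one observation, $a_j$ varies by a factor of at most $e^\varepsilon$. Switching the law of one observation therefore changes the expectation of $a_j$ by a factor of at most $1+(e^\varepsilon-1)u_l\delta_l$, in either direction. Switching all $n$ observations in turn gives

$$
|\log\varrho_{j,l}|\le2n\varepsilon u_l\delta_l=2c_0\sqrt{\ell/m}\le1 .
$$

Moreover $\mathbb E_l[1/\varrho_{j,l}]=1$. This expectation is the total mass of the transcript law when machine $j$ follows $P_0$ and the others follow $P_l$. Since $e^{-x}-1+x\le x^2$ for $|x|\le1$,

$$
\mathrm{KL}(P_l\|P_0)=\sum_{j=1}^m\mathbb E_l\big[\varrho_{j,l}^{-1}-1+\log\varrho_{j,l}\big]\le4c_0^2\ell .
$$

This contradicts (11) and completes the proof. ∎

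## References

Barnes, L. P., Han, Y. and Özgür, A. (2020). Lower bounds for learning distributions under communication constraints via Fisher information. *J. Mach. Learn. Res.* 21.

Boucheron, S. and Thomas, M. (2015). Tail index estimation, concentration and adaptivity. *Electron. J. Stat.* 9.

Breiman, L. (1965). On some limit theorems similar to the arc-sin law. *Theory Probab. Appl.* 10.

Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* 24.

Cai, T. T., Chakraborty, A. and Vuursteen, L. (2025). The cost of adaptation under differential privacy: optimal adaptive federated density estimation. arXiv:2512.14337.

Cai, T. T. and Wei, H. (2022). Distributed nonparametric function estimation: optimal rate of convergence and cost of adaptation. *Ann. Statist.* 50.

Cai, T. T. and Wei, H. (2024). Distributed Gaussian mean estimation under communication constraints: optimal rates and communication-efficient algorithms. *J. Mach. Learn. Res.* 25.

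Carpentier, A. and Kim, A. K. H. (2015). Adaptive and minimax optimal estimation of the tail coefficient. *Statist. Sinica* 25.

Chen, L., Li, D. and Zhou, C. (2021). Distributed inference for tail empirical and quantile processes. arXiv:2108.01327.

Chen, L., Li, D. and Zhou, C. (2022a). Distributed inference for the extreme value index. *Biometrika* 109.

Chen, L., Li, D. and Zhou, C. (2022b). Adapting the Hill estimator to distributed inference: dealing with the bias. *Extremes* 25.

Daouia, A., Padoan, S. A. and Stupfler, G. (2021). Optimal pooling and distributed inference for the tail index and extreme quantiles. arXiv:2111.03173.

Davydov, Y., Paulauskas, V. and Račkauskas, A. (2000). More on p-stable convex sets in Banach spaces. *J. Theoret. Probab.* 13.

Dwork, C., McSherry, F., Nissim, K. and Smith, A. (2006). Calibrating noise to sensitivity in private data analysis. *Theory of Cryptography Conference*.

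Geng, H., Peng, L., Zou, C. and Cui, X. (2026). Efficient federated estimation and inference for high-dimensional tail index regression. arXiv:2606.03154.

Goldenshluger, A. and Nemirovski, A. (1997). On spatially adaptive estimation of nonparametric regression. *Math. Methods Statist.* 6.

Hall, P. and Welsh, A. H. (1984). Best attainable rates of convergence for estimates of parameters of regular variation. *Ann. Statist.* 12.

Hill, B. M. (1975). A simple general approach to inference about the tail of a distribution. *Ann. Statist.* 3.

Karwa, V. and Vadhan, S. (2018). Finite sample differentially private confidence intervals. *Innovations in Theoretical Computer Science*.

Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35.

McMillan, A., Smith, A. and Ullman, J. (2022). Instance-optimal differentially private estimation. arXiv:2210.15819.

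Qi, Y. (2010). On the tail index of a heavy tailed distribution. *Ann. Inst. Statist. Math.* 62.

Szabó, B., Vuursteen, L. and van Zanten, H. (2023). Optimal high-dimensional and nonparametric distributed testing under communication constraints. *Ann. Statist.* 51.

Szabó, B. and van Zanten, H. (2020). Adaptive distributed methods under communication constraints. *Ann. Statist.* 48.

Weissman, I. (1978). Estimation of parameters and large quantiles based on the k largest observations. *J. Amer. Statist. Assoc.* 73.
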